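\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{problem}{Problem}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The bounds of Kim and Merkes]{Non-sharpness of the bounds of Kim and Merkes on univalence of an integral transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that neither of the two bounds obtained by Kim and Merkes in 1972 for the transform
\[
J_{\alpha}[f](z)=\int_{0}^{z}\Bigl(\frac{f(t)}{t}\Bigr)^{\alpha}dt
\]
is sharp. They proved that $J_\alpha$ preserves the class of normalized univalent functions if $|\alpha|\le1/4$ and does not if $|\alpha|>1/2$. We prove that it fails to do so whenever $|\im\alpha|\ge0.315$, and whenever $|\alpha|\ge0.4$, real exponents included. The counterexamples come from a rescaling at a boundary point and an incomplete beta integral. In the opposite direction, an area inequality and an extension of Ahlfors type show that $J_\alpha$ preserves univalence for $|\alpha|\le0.26$. The radius of the largest admissible disk of exponents centered at $0$ therefore lies in $[0.26,0.315)$. Its exact value is not determined.
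\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be the class of univalent analytic functions $f$ on the unit disk $\D$ with $f(0)=0$ and $f'(0)=1$. For $f\in\cS$ and $\alpha\in\C$ put
\[
J_{\alpha}[f](z):=\int_{0}^{z}\Bigl(\frac{f(t)}{t}\Bigr)^{\alpha}dt,\qquad z\in\D,
\]
where the power equals $1$ at $t=0$. The case $\alpha=1$ is the Alexander transform. Krzy\.z and Lewandowski \cite{KL} found a spirallike function $f\in\cS$ for which $J_1[f]$ is not univalent. This led to the study of the set
\[
\cA:=\{\alpha\in\C:\ J_{\alpha}[f]\in\cS\text{ for every }f\in\cS\},
\]
which is closed by Hurwitz's theorem. Causey \cite{C1} and Nunokawa \cite{Nu} showed that small positive exponents belong to $\cA$, and Causey \cite{C2} proved that $\alpha\in\cA$ for $|\alpha|\le(\sqrt2-1)/4$. In 1972, Kim and Merkes \cite{KM} obtained
\begin{equation}
\{|\alpha|\le1/4\}\subset\cA\subset\{|\alpha|\le1/2\}.\label{eq:KM}
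\end{equation}
If only spirallike functions are considered, then $1/2$ is the correct constant; see \cite{KS,M}. The first inclusion in \eqref{eq:KM} follows from the estimate
\[
(1-|z|^{2})\Bigl|\frac{zf'(z)}{f(z)}-1\Bigr|\le4,\qquad f\in\cS,
\]
and Becker's univalence criterion \cite{B}
\[
(1-|z|^{2})\Bigl|\frac{zg''(z)}{g'(z)}\Bigr|\le1.
\]
Neither ingredient can be improved on its own. The Koebe function shows this for the first, and Becker and Pommerenke \cite{BP} proved it for the second. Hotta and Wang \cite{HW} record that no better range than \eqref{eq:KM} had been obtained, and we know of no later improvement. For related transforms see \cite{KuS}.

Let $\kappa$ be the largest number such that $\{|\alpha|\le\kappa\}\subset\cA$. The classical problem is to find $\kappa$, and already the following part of it has been open.

\begin{problem}\label{p1}
Is either of the bounds $1/4\le\kappa\le1/2$ sharp? Is either of the constants $1/4$ and $1/2$ sharp for real exponents?
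\end{problem}

We answer both questions in the negative. Our first result concerns the upper bound.

\begin{thm}\label{t1}
Every $\alpha\in\cA$ satisfies
\begin{equation}
|\im\alpha|<0.315\qquad\text{and}\qquad2|\re\alpha|+|\im\alpha|<0.8.\label{eq:hex}
\end{equation}
In particular, $\kappa<0.315$, and for every $\alpha$ with $|\alpha|\ge0.4$ there is an $f\in\cS$ such that $J_{\alpha}[f]$ is not univalent.
\end{thm}

Theorem \ref{t1} is proved in Section \ref{sec:upper}, by passing from the disk to a half-plane and locating self-intersections of an explicit map. Section \ref{sec:pos} contains an area inequality and a positivity lemma. We use them in Section \ref{sec:lower} to prove that $\cA$ contains the disk $|\alpha|\le0.26$ (Theorem \ref{t2}). Thus
\[
0.26\le\kappa<0.315.
\]
This settles Problem \ref{p1}, but the exact value of $\kappa$ remains unknown. Appendix \ref{app} gives the details of five numerical evaluations used in Section \ref{sec:upper}.

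\section{Proof of Theorem \ref{t1}}\label{sec:upper}

\subsection{An auxiliary result}

Let $\Hp$ be the upper half-plane and let $\Sigma:=\{w:0<\im w<\pi\}$. With principal logarithms, the function
\[
L(z):=\log(1+z)-\log(1-z)
\]
maps $\Hp$ conformally onto $\Sigma$. For $b\in\C$ set
\[
G_{b}(z):=\int_{0}^{z}e^{bL(t)}\,dt=\int_0^z\Bigl(\frac{1+t}{1-t}\Bigr)^{b}dt,\qquad z\in\Hp.
\]
The next lemma transfers our problem to these functions. Passing to a half-plane in order to test a univalence criterion is a device used in \cite{BP}.

\begin{lem}\label{l1}
Let $\alpha\in\cA$ and $b\ne0$. If $\re(\alpha/b)\ge1/2$, then $G_{b}$ is univalent in $\Hp$.
\end{lem}

\begin{proof}
Put $c:=b/\alpha$. Then $\re(1/c)\ge1/2$, and so $\re c>0$. The function $\eta(z):=-\log(1-z)$ also maps $\Hp$ conformally onto $\Sigma$. For $0<\varepsilon<1$ define
\[
\phi(z):=(1-\varepsilon)\log(1+z)-\log(1-z)=(1-\varepsilon)L(z)+\varepsilon\eta(z).
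\]
Then $\phi(\Hp)\subset\Sigma$. The derivative
\[
\frac{d\phi}{d\eta}=1+(1-\varepsilon)\frac{1-z}{1+z}
\]
has negative imaginary part, and $\eta$ ranges over a convex domain. Hence $\phi$ is injective. The map $w\mapsto e^{cw}$ is injective on $\Sigma$, because
\[
|\im(2\pi in/c)|=2\pi|n|\re(1/c)\ge\pi
\]
for every integer $n\ne0$. Thus $F:=e^{c\phi}$ is univalent in $\Hp$. Since $\re\phi(iR)=-\frac{\varepsilon}{2}\log(1+R^{2})$ and $\im\phi$ is bounded, we have
\begin{equation}
F(iR)\to0\qquad(R\to\infty).\label{eq:F0}
\end{equation}

The disks $\Delta_{R}:=\{|z-iR|<R\}$ increase to $\Hp$. The function
\[
f_{R}(\zeta):=\frac{F(iR(1-\zeta))-F(iR)}{-iRF'(iR)},\qquad\zeta\in\D,
\]
belongs to $\cS$. In the variable $z=iR(1-\zeta)$, the quotient $f_{R}(\zeta)/\zeta$ is a constant multiple of
\[
q_{R}(z):=\frac{F(z)-F(iR)}{1+iz/R},
\]
which is analytic and zero-free in $\Delta_{R}$. By \eqref{eq:F0}, $q_{R}\to F$ locally uniformly in $\Hp$. We may therefore choose the branches so that $\log q_{R}\to c\phi$ locally uniformly. The function
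\[
z\longmapsto\int_{i}^{z}\exp\bigl(\alpha\log q_{R}(t)\bigr)\,dt
\]
is obtained from $J_{\alpha}[f_{R}](1+iz/R)$ by a nonconstant affine map, so it is univalent in $\Delta_{R}$. Letting $R\to\infty$, we see from Hurwitz's theorem that $\int_{i}^{z}e^{b\phi(t)}dt$ is univalent in $\Hp$. Letting $\varepsilon\to0$ and applying Hurwitz's theorem again, we conclude that $G_{b}$ is univalent.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

We show that $G_{b}$ is not univalent when $b$ is one of
\[
b_{1}:=-0.63\,i,\qquad b_{2}:=0.64-0.32\,i,\qquad b_{3}:=-0.64-0.32\,i,
\]
and then apply Lemma \ref{l1}. There are four steps.

\medskip
Step 1: Boundary values of $G_{b}$. From $L(-\bar z)=-\overline{L(z)}$ we get
\begin{equation}
G_{b}(-\bar z)=-\overline{G_{-\bar b}(z)}.\label{eq:sym}
\end{equation}
Let $b\neq0$ and $|\re b|<1$. Then $G_{b}$ is continuous on $\Hp\cup\mathbb{R}$ and continues analytically across $\mathbb{R}\setminus\{\pm1\}$. The beta integral gives
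\begin{equation}
G_{b}(1)-G_{b}(-1)=2\Gamma(1+b)\Gamma(1-b)=\frac{2\pi b}{\sin\pi b}.\label{eq:beta}
\end{equation}
For $s>0$ put $x_{s}:=\coth(s/2)>1$. The boundary values of $L$ are $L(\pm x_{s})=\pm s+\pi i$, so
\begin{equation}
G_{b}'(\pm x_{s})=e^{\pi ib}e^{\pm bs}.\label{eq:der}
\end{equation}
Define
\begin{equation}
S_{b}(s):=\int_{s}^{\infty}\frac{e^{bt}}{4\sinh^{2}(t/2)}\,dt=\sum_{n\ge1}\frac{n}{n-b}\,e^{-(n-b)s}.\label{eq:S}
\end{equation}
Since $dx_{s}/ds=-1/(2\sinh^{2}(s/2))$, integration of \eqref{eq:der} yields
\begin{equation}
\begin{aligned}
G_{b}(x_{s})-G_{b}(1)&=2e^{\pi ib}S_{b}(s),\\
G_{b}(-1)-G_{b}(-x_{t})&=2e^{\pi ib}S_{-b}(t).
\end{aligned}\label{eq:arcs}
\end{equation}

\medskip
Step 2: The exponent $b_{1}$. Write $\tau:=0.63$ and $G:=G_{-i\tau}$. By \eqref{eq:sym}, $G(-\bar z)=-\overline{G(z)}$. Hence \eqref{eq:beta} gives
\[
\re G(1)=\frac{\pi\tau}{\sinh\pi\tau}>0.
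\]
Take $s=\pi/(2\tau)$ and $q:=e^{-s}$. Then $e^{b_{1}s}=-i$, and \eqref{eq:S} and \eqref{eq:arcs} give
\[
\frac{\re G(x_{s})}{\tau}=\frac{\pi}{\sinh\pi\tau}-2e^{\pi\tau}\sum_{n\ge1}\frac{nq^{n}}{n^{2}+\tau^{2}}.
\]
We have $e^{\pi\tau}>7.236$ and $q>0.0826$. Therefore
\[
\frac{\pi}{\sinh\pi\tau}<0.886,\qquad2e^{\pi\tau}\Bigl(\frac{q}{1.3969}+\frac{2q^{2}}{4.3969}\Bigr)>0.9,
\]
and so $\re G(x_{s})<0$. By continuity, $\re G$ takes both signs in the open first quadrant, and hence vanishes at some point $z$ of that quadrant. At this point $G(-\bar z)=G(z)$, although $-\bar z\ne z$. Thus $G_{b_{1}}$ is not univalent.

\medskip
Step 3: The exponents $b_{2}$ and $b_{3}$. Let $b=b_{2}$. Adding \eqref{eq:beta} and the two identities \eqref{eq:arcs}, we obtain
\[
G_{b}(x_{s})-G_{b}(-x_{t})=2e^{\pi ib}H(s,t),
\]
where
\begin{equation}
H(s,t):=C+S_{b}(s)+S_{-b}(t),\qquad C:=\frac{2\pi ib}{e^{2\pi ib}-1}.\label{eq:H}
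\end{equation}
Consider $H$ on the rectangle $6\le s\le9$, $0.5\le t\le0.6$. By \eqref{eq:S}, the numbers $\partial_{s}H$ and $-\partial_{t}H$ have arguments $\pi-0.32s$ and $0.32t$, both of which lie in $(0,\pi/2)$. So $\re H$ and $\im H$ increase with $s$ and decrease with $t$. The evaluations in Appendix \ref{app} give
\begin{equation}
\begin{aligned}
|H(6,0.5)-(0.051-0.062\,i)|&<0.01,\\
|H(9,0.6)-(-0.037+0.048\,i)|&<0.01.
\end{aligned}\label{eq:corners}
\end{equation}
By monotonicity, $\re H$ is positive on the side $t=0.5$ and negative on the side $t=0.6$, while $\im H$ is negative on the side $s=6$ and positive on the side $s=9$. The Poincar\'e--Miranda theorem provides a zero $(s,t)$ of $H$ in the rectangle. Thus
\[
G_{b}(x_{s})=G_{b}(-x_{t})=:w_{0}.
\]

By \eqref{eq:der}, the quotient $G_{b}'(x_{s})/G_{b}'(-x_{t})=e^{b(s+t)}$ has argument $-0.32(s+t)$. This lies in $(-\pi,0)$, since $s+t\le9.6$. Consequently there is a $d\in\C$ such that $d/G_{b}'(x_{s})$ and $d/G_{b}'(-x_{t})$ both lie in $\Hp$. For small $\varepsilon>0$, the local inverses of $G_{b}$ at $x_{s}$ and at $-x_{t}$ send $w_{0}+\varepsilon d$ to two distinct points of $\Hp$. Hence $G_{b_{2}}$ is not univalent. By \eqref{eq:sym}, neither is $G_{b_{3}}$, because $b_{3}=-\bar b_{2}$.

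\medskip
Step 4: Application of Lemma \ref{l1}. Let $\alpha\in\cA$. Replacing $f(z)$ by $\overline{f(\bar z)}$ shows that $\cA$ is invariant under conjugation, so we may assume that $\im\alpha\le0$. Lemma \ref{l1} and Steps 2 and 3 show that each of the numbers
\[
\re\frac{\alpha}{b_{1}}=\frac{|\im\alpha|}{0.63},\qquad\re\frac{\alpha}{b_{2,3}}=\frac{\pm2\re\alpha+|\im\alpha|}{1.6}
\]
is less than $1/2$. This is \eqref{eq:hex}. These inequalities describe the open hexagon with vertices $\pm0.4$ and $\pm0.2425\pm0.315\,i$. All six vertices have modulus at most $0.4$, so $|\alpha|<0.4$. Finally, $i\kappa\in\cA$ gives $\kappa<0.315$. \qed

\section{An area inequality and a positivity lemma}\label{sec:pos}

The estimate behind the constant $1/4$ involves only the first derivative of $\log f$. Lemma \ref{l2} below constrains the first three derivatives jointly. Lemma \ref{l3} turns this constraint into the positivity of a Jacobian, which is what Section \ref{sec:lower} requires.

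Let $f\in\cS$. The function $P:=zf'/f$ is analytic and zero-free in $\D$, and we put $Q:=zP'/P$. For $0<|z|<1$ define
\[
m:=\frac{1-|z|}{1+|z|},\qquad\delta:=4mz\frac{\partial}{\partial z},\qquad\bar\delta:=4m\bar z\frac{\partial}{\partial\bar z}.
\]
We introduce three smooth functions $u,\sigma,\gamma$ on the punctured disk by
\begin{equation}
u:=mP,\qquad\sigma:=2mQ-(1-m^{2}),\label{eq:us}
\end{equation}
and
\begin{equation}
(\delta+\bar\delta)\sigma=3\gamma+u^{2}-1-\tfrac12\sigma^{2}.\label{eq:gamma}
\end{equation}
From $\delta m=\bar\delta m=-m(1-m^{2})$ we get
\begin{equation}
\frac{\delta u}{u}=1-m^{2}+2\sigma,\qquad\frac{\bar\delta u}{u}=-(1-m^{2}),\label{eq:du}
\end{equation}
and
\begin{equation}
\bar\delta\sigma=-(1-m^{2})\sigma-(1-m^{4}).\label{eq:ds}
\end{equation}

The next lemma is the logarithmic area inequality for Bieberbach--Eilenberg functions (see Aharonov \cite{Ah} and Nehari \cite{Ne}), applied to $f$ on a slit disk. We include the argument.

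\begin{lem}\label{l2}
For $0<|z|<1$ we have
\begin{equation}
|\sigma|^{2}+2|\gamma|^{2}\le\log\frac{1}{|u|^{2}}.\label{eq:area}
\end{equation}
\end{lem}

\begin{proof}
After a rotation of $f$, it suffices to consider a point $r\in(0,1)$. The Koebe function $K(z)=z/(1-z)^{2}$ maps $\Omega:=\D\setminus(-1,0]$ onto $\C\setminus(-\infty,0]$. Put
\[
s:=\frac12\log\frac{K(z)}{K(r)},\qquad t:=\tanh\frac{s}{2},\qquad\ell:=\log\frac{f(z)}{f(r)},
\]
with the branches on $\Omega$ that vanish at $r$. Then $z\mapsto t$ maps $\Omega$ conformally onto $\D$, and
\[
\frac{d}{ds}=2\,\frac{1-z}{1+z}\,z\frac{d}{dz}.
\]
Along the radius $(0,1)$ this derivative coincides with $(\delta+\bar\delta)/2$. By \eqref{eq:us}, \eqref{eq:gamma} and \eqref{eq:du}, on that radius
\[
\frac{d\ell}{ds}=2u,\qquad\frac{d^{2}\ell}{ds^{2}}=2u\sigma,\qquad\frac{d^{3}\ell}{ds^{3}}=u\bigl(3\gamma+u^{2}-1+\tfrac32\sigma^{2}\bigr).
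\]
From now on $u,\sigma,\gamma$ denote the values at $r$. Define $\varphi(t):=\tanh(\ell/4)$. Since $s=2t+\frac23t^{3}+\cdots$, we find
\[
\varphi(t)=ut\Bigl(1+\sigma t+\bigl(\gamma+\tfrac12\sigma^{2}\bigr)t^{2}+\cdots\Bigr).
\]

We have $\varphi=(g-1)/(g+1)$, where $g=e^{\ell/2}$. As $f$ is univalent, $g$ is univalent and never takes two opposite values; in particular $g\ne-1$. Hence $\varphi$ is analytic and univalent in $\D$, and $\varphi(t_{1})\varphi(t_{2})\ne1$ for all $t_{1},t_{2}\in\D$. Write
\[
\log\frac{\varphi(t)}{ut}=\sum_{n\ge1}\gamma_{n}t^{n},\qquad\text{so that}\quad\gamma_{1}=\sigma,\quad\gamma_{2}=\gamma.
\]

Fix $0<\rho<1$. For small $\varepsilon>0$, let $W$ be the part of $\varphi(\rho\D)$ on which $|w|>\varepsilon$. By Green's formula, the area of $W$ in the metric $|dw|/|w|$ is
\[
\int_{|t|=\rho}\log|\varphi|\,d\arg\varphi-2\pi\log\varepsilon
=2\pi\log\frac{|u|\rho}{\varepsilon}+\pi\sum_{n\ge1}n|\gamma_{n}|^{2}\rho^{2n}.
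\]
The sets $W$ and $1/W$ are disjoint and have the same area. Both lie in the annulus $\varepsilon<|w|<1/\varepsilon$, whose area is $4\pi\log(1/\varepsilon)$. It follows that
\[
2\log(|u|\rho)+\sum_{n\ge1}n|\gamma_{n}|^{2}\rho^{2n}\le0.
\]
Letting $\rho\to1$ gives \eqref{eq:area}.
\end{proof}

For the rest of the paper, $\lambda:=0.07$. All decimals in the next lemma and its proof are exact.

\begin{lem}\label{l3}
Let $k=|k|e^{i\beta}$ with $|k|\le1.04$, and put $c:=-\lambda e^{2i\beta}$. Let $0\le m\le1$, and let $u\ne0$, $\sigma$ and $\gamma$ be complex numbers satisfying \eqref{eq:area}. Set $x:=|u|$, $y:=x\sigma$ and
\begin{align*}
N&:=(1-m)^{2}c+2\lambda m(1-m)y+k(u-m)(1+\lambda y)\\
&\qquad+\lambda x\bigl(u^{2}+3\gamma+\tfrac12\sigma^{2}-m^{4}\bigr),\\
D&:=(1+m)^{2}+2\lambda(1+m)y+\lambda x\bigl(1-m^{4}-|\sigma|^{2}\bigr).
\end{align*}
Then $\re D-|N|>0$.
\end{lem}

\begin{proof}
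By \eqref{eq:area}, $x\le1$ and $|y|^{2}\le x^{2}\log(1/x^{2})\le1$. Let $N_{0}$ and $D_{0}$ be the values of $N$ and $D$ at $m=0$, with $u,\sigma,\gamma$ unchanged. Then
\[
|N-N_{0}|\le\bigl(5\lambda+1.04(1+\lambda)\bigr)m\le1.5\,m
\]
and
\[
\re(D-D_{0})\ge(2-3\lambda)m\ge1.5\,m.
\]
So it is enough to prove that $|N_{0}|<\re D_{0}$.

Put $A:=c+ku+\lambda xu^{2}$. Then
\begin{equation}
N_{0}=A(1+\lambda y)-\lambda y(c+\lambda xu^{2})+\lambda x\bigl(3\gamma+\tfrac12\sigma^{2}\bigr).\label{eq:N0}
\end{equation}
If $u=xe^{i(\theta+\beta)}$, then
\[
e^{-i(\theta+2\beta)}A=|k|x+\lambda\bigl(x^{3}e^{i\theta}-e^{-i\theta}\bigr).
\]
With $h:=\lambda(1-x^{3})$, this gives
\begin{align*}
|A|^{2}&=|k|^{2}x^{2}-2|k|xh\cos\theta+h^{2}+4\lambda^{2}x^{3}\sin^{2}\theta\\
&\le(1.04x+h)^{2}+4\lambda^{2}x^{3}.
\end{align*}
Hence
\[
|A|\le B:=1.04x+\lambda(1-x^{3})+2\lambda^{2}x^{2}.
\]
The polynomial $B$ increases on $[0,1]$, and $1.04x\le B<1.05$ there. We insert in \eqref{eq:N0} the bounds
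\[
|c+\lambda xu^{2}|\le2\lambda,\qquad|1+\lambda y|\le1+\lambda\re y+\tfrac12\lambda^{2}|y|^{2},
\]
and obtain
\begin{align*}
|N_{0}|-\re D_{0}&\le B-1-\lambda x+\lambda(2-B+2\lambda)|y|+\tfrac12B\lambda^{2}|y|^{2}\\
&\qquad+\lambda x\bigl(3|\gamma|+\tfrac32|\sigma|^{2}\bigr)\\
&\le B-1-\lambda x+\lambda x\bigl(a|\sigma|+3|\gamma|+1.55|\sigma|^{2}\bigr),
\end{align*}
where $a:=2.14-1.04x$. By the inequality between the arithmetic and geometric means,
\[
a|\sigma|\le4.45|\sigma|^{2}+\frac{a^{2}}{17.8},\qquad3|\gamma|\le12|\gamma|^{2}+\frac{3}{16},
\]
and
\[
xa^{2}\le\frac{4\cdot2.14^{3}}{27\cdot1.04}<1.4.
\]
Moreover, \eqref{eq:area} gives
\[
x\bigl(|\sigma|^{2}+2|\gamma|^{2}\bigr)\le2x\log(1/x)\le1-x^{2}.
\]
Since $1.4\lambda/17.8<0.0056$, it follows that
\begin{align*}
|N_{0}|-\re D_{0}&\le B-1-\lambda x+6\lambda(1-x^{2})+\tfrac{3}{16}\lambda x+0.0056\\
&=-0.07x^{3}-0.4102x^{2}+0.983125x-0.5044.
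\end{align*}
In terms of $v:=1-x\in[0,1)$, the last polynomial equals
\[
-0.001475+0.047275v-0.6202v^{2}+0.07v^{3},
\]
which is at most $-0.001475+0.047275v-0.55v^{2}$. This quadratic is negative for all real $v$, because
\[
0.047275^{2}<0.0023<4\cdot0.55\cdot0.001475.\qedhere
\]
\end{proof}

\section{Univalence beyond the exponent $1/4$}\label{sec:lower}

\subsection{Main result for small exponents}

The results of Section \ref{sec:pos} allow us to enlarge the inner disk in \eqref{eq:KM}.

\begin{thm}\label{t2}
If $f\in\cS$ and $|\alpha|\le0.26$, then $J_{\alpha}[f]\in\cS$.
\end{thm}

Theorems \ref{t1} and \ref{t2} together give
\[
0.26\le\kappa<0.315,\qquad[-0.26,0.26]\subset\cA\cap\mathbb{R}\subset(-0.4,0.4),
\]
which answers both questions of Problem \ref{p1}.

The proof follows the extension method of Becker \cite{B} and Ahlfors \cite{A}, which leaves an auxiliary function free. We build this function from the quantities $u$ and $\sigma$ in \eqref{eq:us}.

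\subsection{Proof of Theorem \ref{t2}}

For $0<\rho<1$, the transform of $f(\rho z)/\rho$ is $J_{\alpha}[f](\rho z)/\rho$. We may therefore assume that $f$ is analytic and univalent in a disk of radius greater than $1$. Write $J:=J_{\alpha}[f]$ and $k:=4\alpha$, and let $c$ be as in Lemma \ref{l3}. The argument has three steps.

\medskip
Step 1: An extension of $J$. Let $u,\sigma,\gamma$ be the functions attached to $f$ in Section \ref{sec:pos}, and put $x:=|u|$ and $y:=x\sigma$. These functions are smooth for $0<|z|<1$, since $u\ne0$. Define
\[
\psi:=\frac{1+\lambda y}{1+c},\qquad E(z):=J(z)+\Bigl(\frac{1}{\bar z}-z\Bigr)\psi(z)J'(z).
\]
Lemma \ref{l2} gives $|y|\le1$, so $E$ extends continuously to the unit circle, where it equals $J$. Also $y\to0$ as $z\to0$, because $m\to1$ and $Q(0)=0$. Thus the map
\[
T(\zeta):=E(1/\bar\zeta),\qquad|\zeta|\ge1,
\]
is continuous and satisfies
\begin{equation}
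T=J\ \text{ on }\partial\D,\qquad\lim_{\zeta\to\infty}\frac{T(\zeta)}{\zeta}=\frac{1}{1+c}.\label{eq:T}
\end{equation}

\medskip
Step 2: The Jacobian of $T$. From \eqref{eq:du} we get $\delta x=x\sigma$ and $\bar\delta x=x\bar\sigma$. Combining this with \eqref{eq:gamma} and \eqref{eq:ds}, we find
\begin{equation}
\begin{aligned}
\delta y&=(1-m^{2})y+x\bigl(u^{2}+3\gamma+\tfrac12\sigma^{2}-m^{4}\bigr),\\
\bar\delta y&=-(1-m^{2})y-x\bigl(1-m^{4}-|\sigma|^{2}\bigr).
\end{aligned}\label{eq:dy}
\end{equation}
We also have
\[
\frac{1}{|z|^{2}}=\frac{(1+m)^{2}}{(1-m)^{2}},\qquad\frac{1}{\bar z}-z=\frac{4mz}{(1-m)^{2}},\qquad4m\frac{zJ''}{J'}=k(u-m).
\]
Differentiating $E$ and using \eqref{eq:dy}, we obtain
\begin{align*}
\frac{(1-m)^{2}}{J'}\,\frac{\partial E}{\partial z}&=(1-m)^{2}(1-\psi)+\delta\psi+k(u-m)\psi=\frac{N}{1+c},\\
\frac{(1-m)^{2}\bar z}{zJ'}\,\frac{\partial E}{\partial\bar z}&=-(1+m)^{2}\psi+\bar\delta\psi=-\frac{D}{1+c},
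\end{align*}
where $N$ and $D$ are the expressions in Lemma \ref{l3}. Since $|k|\le1.04$ and $J'\ne0$, Lemmas \ref{l2} and \ref{l3} give
\[
\Bigl|\frac{\partial E}{\partial z}\Bigr|<\Bigl|\frac{\partial E}{\partial\bar z}\Bigr|,\qquad0<|z|<1.
\]
So $E$ has negative Jacobian, and $T$ has positive Jacobian in $|\zeta|>1$.

\medskip
Step 3: Counting preimages. Let $w\notin J(\partial\D)$. By \eqref{eq:T}, for large $R$ the image of the circle $|\zeta|=R$ under $T$ avoids $w$ and winds once around it. By Step 2, every solution of $T(\zeta)=w$ in $1<|\zeta|<R$ is isolated and has local degree $1$. There are no solutions on the two boundary circles, so the number $n$ of solutions is finite. The curve $J(\partial\D)$ therefore has winding number $1-n\le1$ around $w$. By the argument principle, $J$ takes the value $w$ at most once in $\D$.

If $J$ were not injective in $\D$, then by the open mapping theorem it would take every value in some nonempty open set at least twice. Such a set cannot be contained in the analytic curve $J(\partial\D)$. Hence $J$ is univalent. \qed

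\appendix
\section{Numerical values for the proof of Theorem \ref{t1}}\label{app}

We verify \eqref{eq:corners}. Here $b=0.64-0.32\,i$, and $\approx$ means that the real and imaginary parts are each correct to within $10^{-4}$. First,
\[
2\pi ib\approx2.0106+4.0212\,i,\qquad e^{2\pi ib}\approx-4.7602-5.7541\,i,
\]
which gives the constant $C$ in \eqref{eq:H}.

For $s\ge6$, the terms with $n\ge2$ in \eqref{eq:S} contribute at most
\[
2\sum_{n\ge2}e^{-6(n-0.64)}<10^{-3}.
\]
The first term $e^{-(1-b)s}/(1-b)$ is $\approx-0.2107-0.1137\,i$ at $s=6$ and $\approx-0.0727+0.0365\,i$ at $s=9$.

For $t\ge0.5$ we use the identity
\[
S_{-b}(t)=e^{-bt}\Bigl(\frac{1}{e^{t}-1}-b\sum_{n\ge1}\frac{e^{-nt}}{n+b}\Bigr).
\]
Since $|be^{-bt}|<1$, the terms with $n\ge11$ contribute at most
\[
\frac{e^{-5.5}}{11(1-e^{-0.5})}<10^{-3}.
\]
To four decimals, the remaining quantities are as follows.
\[
\renewcommand{\arraystretch}{1.2}
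\begin{array}{c|c|c|c}
\hline
t & e^{-bt} & 1/(e^{t}-1) & \sum_{n=1}^{10}e^{-nt}/(n+b)\\
\hline
0.5 & 0.7169+0.1157\,i & 1.5415 & 0.6133+0.0950\,i\\
0.6 & 0.6686+0.1300\,i & 1.2164 & 0.5158+0.0827\,i\\
\hline
\end{array}
\]
This yields the following five values, each with an error of modulus less than $0.003$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|r}
\hline
C & -0.524-0.175\,i\\
S_{b}(6) & -0.211-0.114\,i\\
S_{b}(9) & -0.073+0.036\,i\\
S_{-b}(0.5) & 0.786+0.227\,i\\
S_{-b}(0.6) & 0.560+0.187\,i\\
\hline
\end{array}
\]
Substituting them in \eqref{eq:H} gives \eqref{eq:corners}.

\end{document}
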